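\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\M{\mathcal{M}}
\def\cL{\mathcal{L}}
\def\ve{\varepsilon}

\title{A Short Proof of Existence and Uniqueness of\\ Traveling Waves for Nonlocal Traffic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Ridder and Shen states that a nonlocal conservation law for traffic flow, and the
associated Follow-the-Leaders (FtLs) particle model, have monotone stationary wave profiles
which are unique up to a shift. We give one short proof for both models.
Once the discrete profile is parametrized by travel time, each profile equation is a fixed point
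problem for an order preserving operator. Existence then follows by monotone iteration, and
uniqueness from a maximum principle for a quotient of solutions.
No characteristic equation, decay rate or theory of delay equations is needed.
We add brief proofs of the accompanying theorems on stability and on the micro-macro limit,
and show that, for general weights, uniqueness fails outside the class of monotone profiles.
\end{abstract}

\section{Introduction}

The subject of this paper is the nonlocal conservation law
\begin{equation}\label{claw}
\rho_t+\big[\rho\, v(A\rho)\big]_x=0,
\qquad\mbox{where}\quad A\phi(x)\doteq\int_0^h\phi(x+s)\,w(s)\,ds,
\end{equation}
together with its particle version. The unknown $\rho(t,x)\in[0,1]$ is a density of cars,
the average $A$ acts in the variable $x\in\R$, and $h>0$ is the distance a driver looks ahead.
The hypotheses are those of Ridder and Shen~\cite{RS}.
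\begin{itemize}
\item[{\bf (A1)}] {\it The weight $w\ge0$ is continuous on $[0,h]$, vanishes elsewhere,
and has integral $1$.}
\item[{\bf (A2)}] {\it The velocity $v\in C^2([0,1])$ has $v(0)=1$, $v(1)=0$ and $v'<0$.
For some $\hat\rho\in(0,1)$, the flux $f(\rho)\doteq\rho v(\rho)$ has $f'>0$ to the left of
$\hat\rho$ and $f'<0$ to the right.}
\end{itemize}
We fix once and for all two states with
\begin{equation}\label{states}
0<\rho^-<\hat\rho<\rho^+<1,\qquad f(\rho^-)=f(\rho^+)\doteq\bar f .
\end{equation}

\textbf{The particle model.}
Cars of length $\ell>0$ sit at points $z_i(t)$, $i\in\Z$, with $z_{i+1}-z_i\ge\ell$.
Choose an integer $m$ with $(m+1)\ell\ge h$. For $r=(r_0,\dots,r_m)\in(0,1]^{m+1}$, put
\begin{equation}\label{B}
s_k(r)\doteq\sum_{0\le j<k}\frac{\ell}{r_j},\qquad
\omega_k(r)\doteq\int_{s_k(r)}^{s_{k+1}(r)}w(s)\,ds,\qquad
B(r)\doteq\sum_{k=0}^m\omega_k(r)\,r_k .
\end{equation}
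The weights $\omega_k$ add up to $1$, because $s_{m+1}\ge h$. The FtLs model is the system
\begin{equation}\label{FtLs}
\dot z_i=v\big(B(\rho_i,\dots,\rho_{i+m})\big),\qquad \rho_i\doteq\frac{\ell}{z_{i+1}-z_i}.
\end{equation}

\textbf{The profile equations.}
Suppose that the cars trace a fixed curve, $\rho_i(t)=P(z_i(t))$.
A car at $x$ then has its leader at $L(x)$ and moves with speed $V(x)$, where
\[
L(x)\doteq x+\frac{\ell}{P(x)},\qquad V\doteq v(A^P),\qquad
A^P\doteq B\big(P,\,P\circ L,\dots,P\circ L^m\big),
\]
and $L^k$ is the $k$-th iterate. The time derivative of $z_{i+1}=L(z_i)$ gives
\begin{equation}\label{eqP}
L'\,V=V\circ L,\qquad\mbox{that is,}\qquad P'=\frac{P^2}{\ell\,V}\,\big[V-V\circ L\big].
\end{equation}
A stationary solution $Q$ of~\eqref{claw} with flux $\bar f$ satisfies
\begin{equation}\label{eqQ}
Q\,v(AQ)=\bar f .
\end{equation}

\begin{definition}
A \emph{profile} is a $C^1$ solution $P:\R\to(0,1)$ of~\eqref{eqP}, or a continuous solution
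$Q:\R\to[0,1]$ of~\eqref{eqQ}, which tends to $\rho^\pm$ as $x\to\pm\infty$.
\end{definition}

The main result of~\cite{RS} (Theorems~2.8 and~3.6 there) says that each model has an
increasing Lipschitz profile, and only one up to shifts.
Uniqueness refers to monotone profiles, as specified in the introduction of~\cite{RS}.
We prove this result, with no further hypotheses, as Theorem~\ref{main}.
We also check that the restriction to monotone profiles is the right one:
it is automatic for nonincreasing weights (Lemma~\ref{auto}),
and for general weights it cannot be dropped (Proposition~\ref{counter}).

In~\cite{RS} the two models are handled separately. For each, one analyzes a characteristic
equation, solves a backward initial value problem with exponential data (by the method of steps
for $P$, by a contraction in a weighted norm for $Q$), proves that the solution is monotone, and
bounds its increments from below in order to pass to the limit.
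We replace all of this by one monotone iteration. What makes this possible is that, as a function
of travel time, the discrete profile solves an equation with constant delays
which preserves the order of monotone functions, just as~\eqref{eqQ} does.

The uniqueness proofs in~\cite{RS} start from the rightmost point where two profiles cross.
The existence of this point is not shown there, and it is the real difficulty, since two functions
with the same limit may cross infinitely often. Lemma~\ref{osc} settles the matter without
any asymptotic formula for the profiles.

\medskip

Profiles for the local particle model were constructed by Shen and Shikh-Khalil~\cite{SS}.
The theorem of~\cite{RS} is used for rough roads in~\cite{CS,Shen}; see~\cite{CGN,HD} for ring roads.
We take from~\cite{RS} the constancy of the time between successive cars, the idea of shifting
solutions on a half line and passing to the limit, and the final comparison at a crossing point.
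Waves of the form $z_i(t)=Z(t+i\tau)$ are customary for car-following models~\cite{GM,Stumpf}.
Our existence argument is of the kind used for order preserving systems by
Weinberger~\cite{Wein} and Dancer and Hess~\cite{DH}; see also~\cite{Smith}.
Written for $AQ$, equation~\eqref{eqQ} is a convolution equation of the type studied by
Diekmann and Kaper~\cite{DK}. For such equations uniqueness is usually derived from the exact
decay rate, found by Laplace transforms and Tauberian theorems~\cite{AGT,CC,DK};
other approaches, for lattice and delay equations, are in~\cite{CG,ST}.
Lemma~\ref{osc} adapts instead the classical way of spreading a maximum by convolution powers,
known from the Choquet--Deny lemma of renewal theory~\cite[Section~XI.2]{Feller}.
No result of these works is used in our proofs.

Section~\ref{sec:abs} solves an abstract fixed point problem, and Section~\ref{sec:models} applies
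it to the two models. These two sections contain the whole proof of the main theorem.
Sections~\ref{sec:stab} and~\ref{sec:mm} treat stability and the limit $\ell\to0$.
Section~\ref{sec:further} discusses non-monotone profiles and the averaging of velocities,
and Section~\ref{sec:end} closes with a few remarks.

\section{An order preserving fixed point problem}\label{sec:abs}

Let $g(c)\doteq\bar f/v(c)$. By (A2) and~\eqref{states},
\begin{equation}\label{g}
g'>0,\qquad g(\rho^\pm)=\rho^\pm,\qquad g(c)<c\quad\mbox{for }\rho^-<c<\rho^+ .
\end{equation}
Denote by $\M$ the set of nondecreasing functions $\R\to[\rho^-,\rho^+]$, and write
$\|\phi\|_x\doteq\sup_{y\ge x}|\phi(y)|$.
In this section $T$ is an operator which sends each $u\in\M$ to a function $Tu:\R\to\R$,
commutes with shifts, and has the following properties, for some $C,H>0$ and all $u_1,u_2\in\M$.
\begin{itemize}
\item[{\bf (T1)}] $Tc=g(c)$ for constant functions $c$.
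\item[{\bf (T2)}] If $u_1\le u_2$ on $(x,x+H)$, then $Tu_1(x)\le Tu_2(x)$.
The same holds with both inequalities strict.
\item[{\bf (T3)}] $|Tu_1(x)-Tu_2(x)|\le C\int_x^{x+H}|u_1-u_2|\,dy$.
\item[{\bf (T4)}] If $u_1(+\infty)=u_2(+\infty)=\rho^+$, then
\[
Tu_1(x)-Tu_2(x)=K(u_1-u_2)(x)+o\big(\|u_1-u_2\|_x\big)\qquad\mbox{as }x\to+\infty .
\]
Here $K\phi(x)\doteq\int_0^H\kappa(s)\phi(x+s)\,ds$, with a fixed bounded kernel $\kappa\ge0$
which has a positive lower bound on some interval.
\end{itemize}
A \emph{front} is a function $u\in\M$ with $u=Tu$ and $u(\pm\infty)=\rho^\pm$.

\subsection{Technical lemmas}

\begin{lemma}[Compactness]\label{basic}
Let $u,u_n\in\M$.
\begin{itemize}
\item[(i)] $Tu$ belongs to $\M$ and has Lipschitz constant $C$.
\item[(ii)] If $u_n\to u$ pointwise, then $Tu_n\to Tu$ pointwise.
Moreover $Tu(\pm\infty)=g(u(\pm\infty))$.
\item[(iii)] If $u_n-Tu_n\to0$ uniformly and $u_n(0)\to\hat\rho$, then a subsequence of $u_n$
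converges locally uniformly to a front.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $\delta>0$ we have $\rho^-\le u\le u(\cdot+\delta)\le\rho^+$.
By (T1) and (T2), the same is true of $Tu$. By (T3),
\[
Tu(x+\delta)-Tu(x)\le C\int_x^{x+H}[u(y+\delta)-u(y)]\,dy
=C\int_x^{x+\delta}[u(y+H)-u(y)]\,dy\le C\delta .
\]
(ii) The first claim follows from (T3) and dominated convergence.
Applied to the shifts $u(\cdot\pm n)$, it gives the second.

(iii) By (i) and the Arzel\`a--Ascoli theorem, a subsequence of $Tu_n$, hence of $u_n$, converges
locally uniformly to some $u\in\M$ with $u(0)=\hat\rho$. By (ii), $u=Tu$ and the limits
$u(\pm\infty)$ are fixed points of $g$. They lie on either side of $\hat\rho$, so they equal $\rho^\pm$.
\end{proof}

\begin{lemma}[No persistent crossing]\label{osc}
Let $u_1\ne u_2$ be fronts. Then there are intervals of length $H$, arbitrarily far to the right,
on which $u_1-u_2$ has no zero.
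\end{lemma}

\begin{proof}
Set $d\doteq u_1-u_2$ and $U\doteq(\rho^+-u_1)+(\rho^+-u_2)$, so that $|d|\le U$ and $\|U\|_x=U(x)$.
The constant $\rho^+$ is a fixed point of $T$ as well. Hence, by (T3) and (T4),
both $\phi=d$ and $\phi=U$ satisfy
\begin{equation}\label{two}
|\phi(x)|\le C\int_x^{x+H}|\phi|\,dy,\qquad\quad
\|\phi-K\phi\|_x=o(\|\phi\|_x)\quad\mbox{as }x\to+\infty .
\end{equation}

\textbf{1.} Splitting the integral at $x+\delta$, with $\delta=1/(2C)$, we find
$\|\phi\|_x\le\frac12\|\phi\|_x+CH\|\phi\|_{x+\delta}$, that is,
$\|\phi\|_x\le 2CH\|\phi\|_{x+\delta}$.
Therefore $\|d\|_x>0$ for all $x$, and for each $R>0$ there is $c_R>0$ with
\begin{equation}\label{slow}
U(x+R)\ge c_R\,U(x)>0\qquad\forall x\in\R .
\end{equation}

\textbf{2.} The kernel of $K^n$ is the $n$-fold convolution of $\kappa$.
If $\kappa$ has a positive lower bound on $(\alpha,\beta)$, this convolution has one on every
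compact subinterval of $(n\alpha,n\beta)$. Fix $n$ and $a\ge0$ so that $[a,a+2H]$ is such a subinterval.
Since $\kappa$ is bounded, there is a constant $C'$ such that
\begin{equation}\label{harnack}
F\ge0\ \mbox{ on }[x,\infty)\qquad\Longrightarrow\qquad
KF(y)\le C'K^nF(x)\quad\forall y\in[x+a,\,x+a+H].
\end{equation}
The second relation in~\eqref{two} also holds with $K^n$ in place of $K$, because
$\phi-K^n\phi=\sum_{j<n}K^j(\phi-K\phi)$ and $\|K\psi\|_x\le\|\kappa\|_{L^1}\|\psi\|_x$.

\textbf{3.} For $j=1,2,\dots$ let $M_j\doteq\|d/U\|_j\in(0,1]$.
Choose a point $x_j\ge j$ where $|d|/U\ge(1-1/j)M_j$.
For one choice of sign, the function $F_j\doteq U\pm d/M_j$ satisfies
\[
F_j\ge0\ \mbox{ on }[x_j,\infty),\qquad F_j(x_j)\le U(x_j)/j .
\]
As $\|d/M_j\|_{x_j}\le U(x_j)$, both $F_j-KF_j$ and $F_j-K^nF_j$ are $o(U(x_j))$ as $j\to\infty$,
uniformly on $[x_j,\infty)$. By~\eqref{harnack}, uniformly for $y\in J_j\doteq[x_j+a,\,x_j+a+H]$,
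\[
F_j(y)\le C'K^nF_j(x_j)+o(U(x_j))=C'F_j(x_j)+o(U(x_j))=o(U(x_j)).
\]
At a zero $y\in J_j$ of $d$ we would have $F_j(y)=U(y)\ge c_{a+H}U(x_j)$, by~\eqref{slow}.
So for large $j$ there is no such zero.
\end{proof}

\subsection{The problem on a half line}

\begin{lemma}\label{half}
Let $\psi\in\M$ satisfy $T\psi(0)\le\psi(0)<\rho^+$. Then there is $u\in\M$ with
$u=\psi$ on $[0,\infty)$, $u=Tu$ on $(-\infty,0)$, and $u(-\infty)=\rho^-$.
\end{lemma}

\begin{proof}
Let $u_n=\psi$ on $[0,\infty)$ for all $n$. On $(-\infty,0)$ let $u_0=\rho^-$ and $u_{n+1}=Tu_n$.
These functions stay in $\M$, since $Tu_n(x)\le Tu_n(0)=T\psi(0)\le\psi(0)$ for $x<0$.
By (T2) they increase with $n$. By Lemma~\ref{basic}(ii) their limit $u$ satisfies $u=Tu$ on
$(-\infty,0)$, and $u(-\infty)$ is a fixed point of $g$. It is less than $\rho^+$, so it equals $\rho^-$.
\end{proof}

\subsection{The problem on the whole line}

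\begin{theorem}\label{abs}
There exists a front. Two fronts which agree at one point are identical.
In particular, fronts are strictly increasing and unique up to shifts.
\end{theorem}

\begin{proof}
\textbf{Existence.} Take constants $c_n<\rho^+$ with $c_n\to\rho^+$ and $g(c_n)>\hat\rho$, and let
$u_n$ be given by Lemma~\ref{half} with $\psi\equiv c_n$.
The function $u_n-Tu_n$ takes only the values $0$ and $c_n-g(c_n)$, so it tends to zero uniformly.
Since $Tu_n$ runs continuously from $\rho^-$ to $g(c_n)$, we can shift $u_n$ so that
$Tu_n(0)=\hat\rho$. Lemma~\ref{basic}(iii) now yields a front.

\textbf{Uniqueness.} Suppose that $u_1\ne u_2$ are fronts and $d=u_1-u_2$ vanishes at $x_0$.
By Lemma~\ref{osc}, $d$ has no zero on some interval $[y,y+H]$ with $y>x_0$.
Let $\hat x$ be the largest zero of the continuous function $d$ below $y$.
Then $d$ has a strict sign on $(\hat x,\hat x+H)$, and (T2) gives
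$d(\hat x)=Tu_1(\hat x)-Tu_2(\hat x)\ne0$, which is absurd.

Any two fronts can be shifted so that both equal $\hat\rho$ at the origin, and then they coincide.
Finally, if $u(x)=u(x+\delta)$ for some $x$ and $\delta>0$, then the fronts $u$ and $u(\cdot+\delta)$
coincide. This is impossible, as $u$ is not periodic.
\end{proof}

\section{Profiles for the two traffic models}\label{sec:models}

\subsection{The Follow-the-Leaders model}

Let $\tau\doteq\ell/\bar f$, and define
\begin{equation}\label{Tl}
Bu(t)\doteq B\big(u(t),u(t+\tau),\dots,u(t+m\tau)\big),\qquad
T_\ell u(t)\doteq\ell\left(\int_t^{t+\tau}v(Bu(s))\,ds\right)^{-1}.
\end{equation}

\begin{lemma}[Travel time as a variable]\label{time}
Let $u:\R\to(0,1)$ be continuous, with $u=T_\ell u$ and $u(\pm\infty)=\rho^\pm$, and set
$Z(t)\doteq\int_0^tv(Bu(s))\,ds$. Then $P=u\circ Z^{-1}$ is a profile.
Every profile $P$ arises in this way, and satisfies
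\begin{equation}\label{period}
\int_x^{L(x)}\frac{dy}{V(y)}=\tau\qquad\forall x\in\R .
\end{equation}
\end{lemma}

\begin{proof}
The derivative $Z'$ is continuous and lies between two positive constants.
The equation $u=T_\ell u$ says that $Z(t+\tau)=Z(t)+\ell/u(t)$, that is,
\begin{equation}\label{conj}
L(Z(t))=Z(t+\tau).
\end{equation}
Hence $L$ and $P$ are $C^1$, $Bu=A^P\circ Z$, and $Z'=V\circ Z$.
Differentiating~\eqref{conj} gives~\eqref{eqP}.

Conversely, let $P$ be a profile. By~\eqref{eqP} the integral in~\eqref{period} has derivative zero,
and its limit at $+\infty$ is $\ell/f(\rho^+)=\tau$. Let $Z$ be the inverse of
$x\mapsto\int_0^xdy/V(y)$, and let $u=P\circ Z$. Then~\eqref{period} becomes~\eqref{conj}.
It follows that $Z'=V\circ Z=v(Bu)$, and then that $u=T_\ell u$.
\end{proof}

By~\eqref{conj}, the functions $z_i(t)=Z(t+i\tau)$ solve~\eqref{FtLs} with $\rho_i(t)=P(z_i(t))$.
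So every profile $P$ is indeed traced by a solution of the particle model.

\begin{lemma}\label{checkl}
The operator $T_\ell$ satisfies {\rm (T1)--(T4)}, with $H=(m+1)\tau$.
\end{lemma}

\begin{proof}
Clearly $T_\ell$ commutes with shifts and satisfies (T1).

For (T2), note that $B(r)$ is the $w$-average of the step function equal to $r_k$ on
$I_k(r)\doteq[s_k(r),s_{k+1}(r))$.
Suppose that $r_0\le\dots\le r_m$ and $r_k\le\tilde r_k$ for all $k$. Then $s_k(\tilde r)\le s_k(r)$,
so $I_k(r)$ can meet $I_j(\tilde r)$ only if $k\le j$, and in that case $r_k\le r_j\le\tilde r_j$.
The two step functions are thus ordered on $[0,h)$, and $B(r)\le B(\tilde r)$.
The inequality is strict if $r_k<\tilde r_k$ for all $k$. Since $v'<0$, (T2) follows.

Because the weights add up to $1$, we have
\begin{equation}\label{dB}
B(r)-B(\tilde r)=\sum_k\omega_k(r)\,(r_k-\tilde r_k)
+\sum_k\big[\omega_k(r)-\omega_k(\tilde r)\big](\tilde r_k-\rho^+).
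\end{equation}
The $\omega_k$ are Lipschitz on $[\rho^-,\rho^+]^{m+1}$, as $w$ is bounded.
So~\eqref{dB} is $O(|r-\tilde r|)$, and it equals $\sum_k\omega_k(r^+)(r_k-\tilde r_k)+o(|r-\tilde r|)$
when $r$ and $\tilde r$ tend to $r^+\doteq(\rho^+,\dots,\rho^+)$. Insert these two facts into
\[
T_\ell u_1(t)-T_\ell u_2(t)=\frac{T_\ell u_1(t)\;T_\ell u_2(t)}{\ell}
\int_t^{t+\tau}\big[v(Bu_2)-v(Bu_1)\big]\,ds,
\]
and apply the mean value theorem to $v$. The first fact gives (T3). The second gives (T4), with
$\kappa=\ell^{-1}(\rho^+)^2\,|v'(\rho^+)|\,\omega_k(r^+)$ on $[k\tau,(k+1)\tau)$.
At least one of these values is positive.
\end{proof}

\subsection{The conservation law}

Equation~\eqref{eqQ} reads $Q=T_0Q$, where $T_0u\doteq g(Au)$.

\begin{lemma}\label{check0}
The operator $T_0$ satisfies {\rm (T1)--(T4)}, with $H=h$.
\end{lemma}

\begin{proof}
Shift invariance and (T1) are clear. We have $T_0u_1-T_0u_2=g'(\xi)\,A(u_1-u_2)$, with $\xi(x)$
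between $Au_1(x)$ and $Au_2(x)$. As $g'$ is positive and continuous on $[\rho^-,\rho^+]$,
this gives (T2), (T3), and (T4) with $\kappa=g'(\rho^+)\,w$.
\end{proof}

\subsection{Existence and uniqueness of the profiles}

\begin{theorem}[Main theorem]\label{main}
Assume {\rm (A1)}, {\rm (A2)} and~\eqref{states}. Then the FtLs model, for every $\ell>0$, and the
conservation law each have a strictly increasing, Lipschitz continuous profile.
Every monotone profile of the same model is a shift of it.
\end{theorem}

\begin{proof}
Theorem~\ref{abs} applies to $T_\ell$ and $T_0$, and fronts are Lipschitz by Lemma~\ref{basic}(i).
The monotone profiles $Q$ are exactly the fronts of $T_0$.
By Lemma~\ref{time}, the monotone profiles $P$ are exactly the functions $u\circ Z^{-1}$ with $u$ a
front of $T_\ell$, and $Z^{-1}$ is strictly increasing and Lipschitz.
If $P$ is shifted so that $P(0)=\hat\rho$, then $u(0)=\hat\rho$. This determines $u$, hence $Z$ and $P$.
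\end{proof}

\section{Stability of the profiles}\label{sec:stab}

We now prove the stability statements of~\cite[Theorems~2.9 and~3.7]{RS}. As there,
\emph{$w$ is assumed to be nonincreasing on $[0,h]$} throughout this section.

\subsection{Technical lemmas}

Let $\nu$ be the positive measure on $(0,h]$ with $\nu([s,h])=w(s)$. Its mass is $w(0)$.
By Fubini's theorem $A\phi(x)=\int\!\int_x^{x+s}\phi(y)\,dy\,d\nu(s)$, so for continuous $\phi$
\begin{equation}\label{dA}
(A\phi)'(x)=\int\big[\phi(x+s)-\phi(x)\big]\,d\nu(s).
\end{equation}
The discrete analogue, obtained by subtracting $r_0$ from both averages, is
\begin{equation}\label{dAd}
B(r_1,\dots,r_{m+1})-B(r_0,\dots,r_m)=\sum_{k=1}^{m+1}\nu_k\,(r_k-r_0),\qquad
\nu_k\doteq\int_{s_k}^{s_{k+1}}\big[w(s-s_1)-w(s)\big]\,ds .
\end{equation}
Here $\nu_k\ge0$, and $\sum_k\nu_k=\omega_0$ lies between $\int_0^\ell w\,ds>0$ and $1$.

\begin{lemma}\label{auto}
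If $w$ is nonincreasing on $[0,h]$, then every profile of either model is monotone.
\end{lemma}

\begin{proof}
Let $u$ be a profile. By~\eqref{eqP} and~\eqref{dAd}, or by $u=g(Au)$ and~\eqref{dA}, $u$ is $C^1$ and
$u'(x)\ne0$ whenever $u-u(x)$ has a strict sign on $(x,\infty)$.
If $\sup u>\rho^+$, the last maximum point of $u$ contradicts this. So $u\le\rho^+$.
If $u(a)>u(b)$ with $a<b$, then $u$ has a last minimum point on $[a,\infty)$. It lies in $(a,\infty)$
and gives the same contradiction.
\end{proof}

\begin{lemma}\label{gron}
Let $\{e_\alpha\}$ be a family of $C^1$ functions of $t\ge0$, uniformly bounded above, with
$e_\alpha(0)\le0$. Let $M(t)\doteq\sup_\alpha\max\{e_\alpha(t),0\}$.
If, for some constant $C$, $\dot e_\alpha\le CM$ whenever $e_\alpha>0$, then $M\equiv0$.
\end{lemma}

\begin{proof}
We have $M(t)\le C\int_0^tM(s)\,ds$, and Gronwall's lemma applies.
\end{proof}

\subsection{The Follow-the-Leaders model}

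\begin{theorem}\label{stabP}
Let $P$ be a profile, and let $\{z_i\}$ solve~\eqref{FtLs} with
$P(z_i(0)+c_1)\le\rho_i(0)\le P(z_i(0)+c_2)$ for some $c_1,c_2$ and all $i$. Then
$\rho_i(t)-P(z_i(t)+c)\to0$ as $t\to\infty$, for every $i\in\Z$ and $c\in\R$.
\end{theorem}

As in~\cite{RS}, the index $i$ is fixed. Each car eventually leaves the transition zone, which is
why the shift $c$ plays no role.

\begin{proof}
By~\eqref{FtLs}, \eqref{dAd} and the mean value theorem,
\[
\dot\rho_i=\sum_{k=1}^{m+1}a_{ik}(t)\,(\rho_{i+k}-\rho_i),\qquad a_{ik}\ge0,\qquad
C^{-1}\rho_i^2\le\sum_ka_{ik}\le C,
\]
for some constant $C$. Lemma~\ref{gron}, applied to $\rho^--\rho_i$, shows that $\rho_i\ge\rho^-$.
Thus $\sum_ka_{ik}\ge2\mu$ for some $\mu>0$.
Given $\ve>0$, choose $N$ with $|\rho_i(0)-\rho^+|\le\ve$ for $i>N$.
The functions $b_i(t)=\ve+2^{N-i}e^{-\mu t}$ satisfy $\dot b_i\ge\sum_ka_{ik}(b_{i+k}-b_i)$.
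Lemma~\ref{gron}, applied to $\pm(\rho_i-\rho^+)-b_i$, gives $|\rho_i-\rho^+|\le b_i$.
Hence $\rho_i(t)\to\rho^+$ for all $i$. Then $\dot z_i\to v(\rho^+)>0$, and
$P(z_i(t)+c)\to\rho^+$ too.
\end{proof}

\subsection{The conservation law}

As in~\cite{RS} we work with classical solutions; see~\cite{BG} for the Cauchy problem.
Step~1 below is the comparison computation of~\cite{RS}. The identity $\cL V=0$ in Step~2 is
equivalent to the equation for the averaged density used in~\cite[Section~3]{CCMS}.

\begin{theorem}\label{stabQ}
Assume also $v''\le0$. Let $Q$ be a profile, and let $\rho$ be a $C^1$ solution of~\eqref{claw} with
values in $[0,1]$ such that $Q(x+c_1)\le\rho(0,x)\le Q(x+c_2)$ for some $c_1,c_2$ and all $x$.
Then there is $c\in\R$ such that $\rho(t,\cdot)\to Q(\cdot+c)$ uniformly as $t\to\infty$.
\end{theorem}

\begin{proof}
In this proof $V\doteq v(A\rho)$ and $D\doteq\partial_t+V\partial_x$. By~\eqref{dA}, $V_x$ is bounded.

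\textbf{Step 1.} Let $q$ be a shift of $Q$, and $e=\rho-q$. Using $D\rho=-\rho V_x$ and
$(q\,v(Aq))'=0$, we get
\[
De=-V_x\,e+q\,|v'(A\rho)|\,(Ae)_x+q'\big[v(Aq)-v(A\rho)\big]+q\,(Aq)'\big[v'(Aq)-v'(A\rho)\big].
\]
Since $v',v''\le0\le q'$, the last two terms add up to $Ae$ times a bounded nonnegative factor.
By~\eqref{dA}, $(Ae)_x\le w(0)\sup e(t,\cdot)$ wherever $e>0$.
So if $e(0,\cdot)\le0$, Lemma~\ref{gron} applies to the values of $e$ along the characteristics $\dot x=V$.
The same holds for $-e$, and therefore
\begin{equation}\label{trap}
Q(x+c_1)\le\rho(t,x)\le Q(x+c_2)\qquad\forall t\ge0,\ x\in\R .
\end{equation}

\textbf{Step 2.} We claim that $W\doteq V-\bar f/\rho$ tends to zero uniformly as $t\to\infty$.
Consider the linear operator
\[
\cL\phi\doteq D\phi-|v'(A\rho)|\int\rho(t,x+s)\,\big[\phi(t,x+s)-\phi(t,x)\big]\,d\nu(s).
\]
Inserting~\eqref{dA} into the identities
\[
D(1/\rho)=v'(A\rho)\,(A\rho)_x/\rho,\qquad DV=v'(A\rho)\,\big[V(A\rho)_x-(A(\rho V))_x\big],
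\]
we find $\cL(1/\rho)=\cL V=0$. Hence $\cL W=0$.
By~\eqref{trap} we have $|W|\le1$, and for each $\ve>0$ there is $R$ such that $|W|\le\ve$ for
$|x|\ge R$ and all $t$. With $a\doteq\rho^-\min|v'|$, fix $\gamma$ so large that
\[
\cL e^{\gamma x}\le\gamma e^{\gamma x}\Big(1-a\int_0^he^{\gamma s}w(s)\,ds\Big)\le-2e^{\gamma x}.
\]
For $t_1>0$, the function $\Phi\doteq\pm W+(t+e^{\gamma(x+R)})/t_1$ then has $\cL\Phi<0$ on
$[0,t_1]\times[-R,R+h]$. Its maximum over this rectangle cannot occur at a point with $t>0$ and
$|x|<R$, since there $\cL\Phi\ge0$. So the maximum is at most $1+\ve+e^{\gamma(2R+h)}/t_1$.
Taking $t=t_1$ gives $|W(t_1,x)|\le\ve+e^{\gamma(2R+h)}/t_1$ for all $x$, which proves the claim.

\textbf{Step 3.} By Step~2, $\rho-g(A\rho)=\rho W/V\to0$ uniformly, and the functions
$g(A\rho)=\bar f/V$ are uniformly Lipschitz in $x$. In view of~\eqref{trap}, every sequence
$t_n\to\infty$ has a subsequence along which $\rho(t_n,\cdot)$ converges uniformly to a profile.
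By Lemma~\ref{auto} and Theorem~\ref{main}, this profile is $Q(\cdot+c)$ for some $c$.

Now $0\le\rho(t,\cdot)-Q(\cdot+c_1)\le Q(\cdot+c_2)-Q(\cdot+c_1)\in L^1(\R)$. The integral of
$\rho(t,\cdot)-Q(\cdot+c_1)$ is constant in time, because the flux $\rho V$ tends to $\bar f$ at both ends.
By dominated convergence,
\[
\int_\R\big[\rho(0,x)-Q(x+c_1)\big]dx=\int_\R\big[Q(x+c)-Q(x+c_1)\big]dx=(c-c_1)(\rho^+-\rho^-).
\]
So $c$ does not depend on the subsequence.
\end{proof}

\section{Micro-macro limit of the profiles}\label{sec:mm}

We return to general weights, and recover~\cite[Theorem~4.1]{RS}.

\begin{theorem}
Let $P_\ell$ and $Q$ be the monotone profiles with $P_\ell(0)=Q(0)=\hat\rho$, where $\ell$ is the car
length. Then $P_\ell\to Q$ uniformly as $\ell\to0$.
\end{theorem}

\begin{proof}
Write $P=P_\ell$. Successive cars are at most $\delta\doteq\ell/\rho^-$ apart, so
$AP(y-\delta)\le A^P(y)\le AP(y)$.
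By~\eqref{period}, $P(x)$ is the mean value of $g(A^P)$ over $[x,L(x)]$. Hence
\[
T_0P(x-\delta)\le P(x)\le T_0P(x+\delta),
\]
and $|P-T_0P|\le C\delta$ by Lemma~\ref{basic}(i).
By Lemma~\ref{basic}(iii) and Theorem~\ref{abs}, $P_\ell\to Q$ locally uniformly.
The convergence is uniform, since all these functions are monotone with the same limits.
\end{proof}

\section{Further discussions}\label{sec:further}

\subsection{Non-monotone profiles}

\begin{proposition}\label{counter}
For each of the two models there are $w$, $v$ and $\rho^\pm$ satisfying {\rm (A1)}, {\rm (A2)}
and~\eqref{states} for which a non-monotone profile exists.
\end{proposition}

\begin{proof}
We make the profile equation exactly linear near $\rho^+=3/4$.

\textbf{1.} For the conservation law, let $p$ be the probability density on $[0,1]$ proportional to
$e^s(1+\cos2\pi s)$. For the FtLs model, let $p$ be the indicator function of $[1,2]$.
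Put $\hat p(z)=\int e^{-zs}p(s)\,ds$. In both cases $\hat p(1+i\xi)$ is real and positive for some $\xi>0$.
In the first case $\xi=2\pi$ works. In the second, $\hat p(z)=e^{-z}(1-e^{-z})/z$ does not vanish at
$z=1+i\xi$, and has a continuous argument $-\xi+O(1)$.
Set $\beta=1/\hat p(1+i\xi)$. Since $\hat p(1+i\xi)<\hat p(1)<1$, we have $\beta>1$, and
$\beta\hat p(\lambda)=1$ for some $\lambda>1$. For $\delta,\ve>0$, the function
$\eta(x)=\delta\,(e^{-\lambda x}+\ve e^{-x}\cos\xi x)$ changes sign infinitely often on $[0,\infty)$, and
\begin{equation}\label{lin}
\eta(x)=\beta\int\eta(x+s)\,p(s)\,ds .
\end{equation}

\textbf{2.} For the conservation law take $h=1$, $w=p$, and
\[
v_0(\rho)=\big[1+\beta(\rho/\rho^+-1)\big]^{-1},\qquad q(x)=\rho^+\big(1-\eta(x)\big).
\]
For the FtLs model take $h=2\ell/\rho^+$, a weight $w$ with compact support in $(h/2,h)$, and
\[
v_0(\rho)=1+\beta(\rho^+/\rho-1),\qquad q(t)=\rho^+\big(1+\eta(t/\tau)\big)^{-1}.
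\]
In the second case $B(r)=r_1$ when all $r_k$ are close to $\rho^+$.
Both $-v_0'/v_0$ and $1/(1-\rho)$ exceed $1/\rho$ on a neighborhood of $\rho^+$.
Using a cutoff function, form a smooth convex combination $b$ of the two which equals the first
near $\rho^+$ and the second outside that neighborhood.
Then $v(\rho)=\exp(-\int_0^\rho b)$ satisfies (A2) with $\hat\rho=1/2$, and is a multiple of $v_0$ near $\rho^+$.
This fixes $\bar f$, $\rho^-$ and $\tau$.
For small $\delta$, \eqref{lin} says precisely that $q=Tq$ on $[0,\infty)$, where $T=T_0$ or $T_\ell$.

\textbf{3.} For small $\ve$ and $\delta$, $q$ is increasing on $[0,H]$ with values in $(\rho^-,\rho^+)$.
Extend $q|_{[0,H]}$ by constants to a continuous $\psi\in\M$, and let $u$ be given by Lemma~\ref{half}.
The function equal to $u$ on $(-\infty,H]$ and to $q$ on $[0,\infty)$ is a continuous fixed point of $T$.
It has the limits $\rho^\pm$ and oscillates around $\rho^+$.
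For the FtLs model, Lemma~\ref{time} turns it into a non-monotone profile $P$.
\end{proof}

\subsection{Averaging the velocity}

Section~6 of~\cite{RS} considers the variants in which $v(A\rho)$ is replaced by $A(v(\rho))$, and
$v(B(r))$ by $\sum_k\omega_k(r)v(r_k)$. Theorem~\ref{main} holds for them as well.
The operator $u\mapsto\bar f/A(v(u))$ satisfies (T1)--(T4) by the mean value theorem.
For the particle model, make the same replacement in~\eqref{Tl}. Lemma~\ref{time} is unchanged.
In Lemma~\ref{checkl}, apply $v$ to the two step functions before averaging, and replace the values
$r_k,\tilde r_k,\rho^+$ in~\eqref{dB} by $v(r_k),v(\tilde r_k),v(\rho^+)$.

\section{Concluding remarks}\label{sec:end}

The proof of Theorem~\ref{main} uses little of (A1) and (A2). It suffices that $v$ be $C^1$ and positive
with $v'<0$ on $[\rho^-,\rho^+]$, that $f>\bar f$ between the two states, and that $w$ be a bounded
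probability density on $[0,h]$ with a positive lower bound on some interval.
Since the argument avoids characteristic equations, it does not produce the decay rates discussed
in~\cite{RS}. We have not addressed uniformity in $i$ in Theorem~\ref{stabP}, nor stability for the
models with averaged velocity.

\end{document}
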